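# Optimal switching in infinite dimensions and homogenization of switching boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider parabolic equations whose boundary conditions or coefficients alternate between two states at arbitrary, possibly random, times. We prove that periodic switching is extremal among all signals with the same mean dwell times. For any two symmetric positivity preserving semigroups it gives the smallest top Lyapunov exponent. For a gated boundary in any geometry it gives the largest flux, which we compute in closed form. Under natural nondegeneracy assumptions, every other stationary ergodic signal does strictly worse. We then homogenize the heat equation outside many small obstacles that switch between absorbing and releasing, uniformly in time and with arbitrary dependence between the obstacles. We apply these results to insect respiration, volume transmission in the brain, and population growth.

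## 1. Introduction

This paper concerns parabolic equations that alternate between two regimes, such as a Dirichlet and a Neumann boundary condition. We fix the mean duration of a visit to each regime and ask how the timing of the individual switches affects the solution at large time.

Lawley, Mattingly, and Reed [14] were led to randomly switching boundary conditions by two biological questions. An insect takes in oxygen through valves that flutter open and shut: how does uptake depend on the fluttering? Nerve terminals alternately release and absorb neurotransmitter: what concentration does a large population of terminals maintain? They answered the first question for an interval with a Markov valve, and left the second as a homogenization problem. Later work treats other geometries [11, 13, 15] and a fixed number of small terminals [12]. There, as in the chemical literature on gating [20], one computes averages for a given switching law.

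Comparing different laws is harder, because the two solution operators do not commute. The same difficulty arises in population dynamics, where one asks whether random or periodic seasons give faster growth [3, 17]. Monmarché, Schreiber, and Strickler [17] compare the two in the limits of fast and slow switching. For periodic symmetric equations, monotonicity in the frequency is known [16]. In matrix analysis, comparisons between words in two positive definite matrices go back to Ando, Hiai, and Okubo [1], whose most complete results concern $2\times2$ matrices. In higher dimension such a word can even have negative trace [9].

Our main result settles the comparison for symmetric systems that preserve positivity, in every dimension and at every frequency. Let $r$ denote the spectral radius, and let $\bar\tau_i$ be the mean of $\tau_i^1,\dots,\tau_i^n$. Then

$$
r\big(e^{-\tau_1^nA_1}e^{-\tau_0^nA_0}\cdots e^{-\tau_1^1A_1}e^{-\tau_0^1A_0}\big)\ \ge\ r\big(e^{-\bar\tau_1A_1}e^{-\bar\tau_0A_0}\big)^n .
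$$

Thus no random, aperiodic, or feedback rule makes solutions decay faster than the periodic rule does. Neither symmetry nor positivity can be dropped. The proof combines the Schur test with the monotonicity of the operator geometric mean [10], and the proof of strictness uses a functional of Donsker–Varadhan type [5]. We also prove a companion inequality for fluxes. It is a parabolic analogue of the theorems in potential theory saying that evenly spaced sets have the largest capacity [6].

We then solve the homogenization problem of [14] at the critical scaling. For static obstacles this is the classical "strange term" [4, 8], and we use the corrector method of [4]. Boundary pores that open periodically and simultaneously are treated in [2]. Our basic estimate holds for arbitrary signals, which may differ from one obstacle to the next.

Section 2 proves the abstract inequalities. Section 3 applies them to switching boundary conditions and proves the homogenization theorem. Section 4 gives applications, including the following two examples.

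**Example 1.** Oxygen diffuses in a domain, is absorbed on one part of the boundary, and enters through a gate on another. On the unit interval, with closing rate $r_0$ and opening rate $r_1$, the mean uptake found in [14] is

$$
\Big(1+\frac{r_0}{r_1}\frac{\tanh\gamma}{\gamma}\Big)^{-1},\qquad \gamma=\sqrt{r_0+r_1}. \tag{1.1}
$$

We find the largest possible uptake, in every domain, for a given open fraction and switching frequency. Periodic fluttering attains it, and it is strictly larger than (1.1).

**Example 2.** About $1/\varepsilon$ terminals of size $\varepsilon$, with scaled density $\rho(x)$, switch between absorbing and releasing. We show that the concentration converges, uniformly in time, to the solution of

$$
\partial_t\bar u=\Delta\bar u+\rho(x)(\sigma-\kappa\bar u).
$$

The constants $\kappa$ and $\sigma$ come from a switching problem for one terminal. For spherical terminals, regular firing gives the lowest concentration among all firing patterns with the same mean dwell times.

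## 2. Abstract setting

A *switching sequence* is a sequence $\omega=((\tau_0^k,\tau_1^k))_{k\ge1}$ of pairs of positive numbers. In cycle $k$ the system spends time $\tau_0^k$ in state $0$ and then time $\tau_1^k$ in state $1$. Cycle $n$ ends at time $t_n=\sum_{k\le n}(\tau_0^k+\tau_1^k)$.

We say that $\omega$ has *mean dwell times* $\bar\tau_0,\bar\tau_1\in(0,\infty)$ if $n^{-1}\sum_{k\le n}\tau_i^k\to\bar\tau_i$. It is *periodic* if $\tau_i^k=\bar\tau_i$ for all $k$. A stationary ergodic sequence with finite means has mean dwell times almost surely.

### 2.1. Discrete-time process

Let $H=L^2(X,m)$ be real, with $m$ $\sigma$-finite. Write $M\preceq M'$ if $\langle f,Mf\rangle\le\langle f,M'f\rangle$ for all $f$. An operator $M$ is *positivity preserving* if $f\ge0$ implies $Mf\ge0$. It is *positivity improving* if moreover $Mf>0$ a.e. whenever $f\ge0$ and $f\ne0$. A *weight* is a measurable function bounded above and below by positive constants. We identify it with its multiplication operator.

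**Theorem 2.1.** *Let $T_0,T_1\succeq0$ be bounded and self-adjoint. Let $\tau_i^1,\dots,\tau_i^n>0$ have arithmetic mean $\bar\tau_i$, and suppose each $T_i^{\tau_i^k}$ is positivity preserving. Then*

$$
r\big(T_1^{\tau_1^n}T_0^{\tau_0^n}\cdots T_1^{\tau_1^1}T_0^{\tau_0^1}\big)\ge r\big(T_1^{\bar\tau_1}T_0^{\bar\tau_0}\big)^n. \tag{2.1}
$$

The proofs of this theorem and the next use Lemmas 2.4–2.7, which are proved in Section 2.4.

*Proof.* Let $z$ exceed the left side of (2.1). By Lemma 2.5 there are weights $W_i^k$ with

$$
T_i^{\tau_i^k}\preceq W_i^k,\qquad \prod_{k=1}^nW_0^kW_1^k\le z\quad\text{a.e.} \tag{2.2}
$$

Put $V_i=(\prod_kW_i^k)^{1/n}$, so that $V_0V_1\le z^{1/n}$. Powers of $T_i$ commute with one another, and so do weights. Lemma 2.6 therefore gives $T_i^{\bar\tau_i}\preceq V_i$, that is, $\|T_i^{\bar\tau_i/2}V_i^{-1/2}\|\le1$. Hence

$$
r\big(T_1^{\bar\tau_1}T_0^{\bar\tau_0}\big)=\big\|T_0^{\bar\tau_0/2}T_1^{\bar\tau_1/2}\big\|^2
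\le\big\|T_0^{\bar\tau_0/2}V_0^{-1/2}\big\|^2\,\|V_0V_1\|_\infty\,\big\|V_1^{-1/2}T_1^{\bar\tau_1/2}\big\|^2\le z^{1/n}.
$$

Let $z$ decrease to the left side of (2.1). ∎

**Remark 1.** Symmetry is needed. For the nonsymmetric model with fluctuating births in [17, §4.1], fast Markov switching has a smaller exponent than the corresponding periodic switching.

Positivity is needed too. Let

$$
K=\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad L=\begin{pmatrix}2&-1\\-1&1\end{pmatrix},\qquad Z=\begin{pmatrix}3&0\\0&2\end{pmatrix}.
$$

For small $c>0$, there is an orthogonal $4\times4$ matrix $O$ with upper left block $cK^{-1}ZL^{-1}$. Put $T_0=K\oplus0$ and $T_1=O(L\oplus0)O^{\mathsf T}$. The nonzero eigenvalues of $T_0^3T_1^3T_0T_1$ are $c^4$ times those of

$$
KZLZK^{-1}ZL^{-1}Z=\begin{pmatrix}66&-140\\30&-44\end{pmatrix}.
$$

Thus $r(T_0^3T_1^3T_0T_1)=36c^4$, whereas $r(T_0^2T_1^2)^2=81c^4$.

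### 2.2. Continuous-time process

Let $A_0,A_1$ be self-adjoint and bounded below, with positivity preserving semigroups $e^{-tA_i}$. Let $\Pi_n$ be the solution operator after $n$ cycles, and define

$$
\Lambda(\omega)=\liminf_{n\to\infty}\frac{\log\|\Pi_n\|}{t_n},\qquad
\Lambda_{\rm per}=\frac{\log r(e^{-\bar\tau_1A_1}e^{-\bar\tau_0A_0})}{\bar\tau_0+\bar\tau_1}.
$$

The periodic sequence has exponent $\Lambda_{\rm per}$.

**Theorem 2.2.** (a) *Every sequence with mean dwell times $\bar\tau_0,\bar\tau_1$ satisfies $\Lambda(\omega)\ge\Lambda_{\rm per}$.*

(b) *Suppose that both semigroups are positivity improving, that one is compact, and that $A_0,A_1$ have no common positive eigenfunction. If $\omega$ is stationary ergodic with means $\bar\tau_0,\bar\tau_1$ and is not almost surely periodic, then $\Lambda(\omega)>\Lambda_{\rm per}$ almost surely.*

*Proof.* For (a), use $\|\Pi_n\|\ge r(\Pi_n)$ and Theorem 2.1. The function $(s,t)\mapsto\|e^{-sA_0/2}e^{-tA_1/2}\|^2$ is positive and continuous on $(0,\infty)^2$, so we may pass from the empirical means to their limits.

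For (b), let $T=e^{-\bar\tau_0A_0}$, $S=e^{-\bar\tau_1A_1}$, and $r_*=r(ST)$. The operator $T^{1/2}ST^{1/2}$ is compact, self-adjoint, and positivity improving, so it has a positive top eigenfunction [19, Theorem XIII.43]. Applying $ST^{1/2}$ to it, we obtain $f,g>0$ with

$$
g=Tf,\qquad Sg=r_*f,\qquad\langle f,g\rangle=1.
$$

Let $d\pi=fg\,dm$. We apply Lemma 2.7 to $(A_0,\bar\tau_0,f)$ and to $(A_1,\bar\tau_1,g/\sqrt{r_*})$. Both triples give the same measure $\pi$. For the weights in (2.2) we get

$$
\begin{aligned}
\int\log W_0^k\,d\pi&\ge\int\log(g/f)\,d\pi-a_0(\tau_0^k-\bar\tau_0)+\Delta_0(\tau_0^k),\\
\int\log W_1^k\,d\pi&\ge\int\log(r_*f/g)\,d\pi-a_1(\tau_1^k-\bar\tau_1)+\Delta_1(\tau_1^k).
\end{aligned}
$$

Summing and letting $z\downarrow r(\Pi_n)$ gives

$$
\log r(\Pi_n)\ge n\log r_*+\sum_{k\le n}\sum_{i=0}^1\big[\Delta_i(\tau_i^k)-a_i(\tau_i^k-\bar\tau_i)\big].
$$

If $f$ were an eigenfunction of $A_0$, or $g$ of $A_1$, then $f$ and $g$ would be proportional, and $f$ would be a common positive eigenfunction. Hence $\Delta_i(t)>0$ for $t\ne\bar\tau_i$. Divide by $t_n$ and apply the ergodic theorem. ∎

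### 2.3. Affine flows

Inhomogeneous boundary conditions lead to affine flows, for which positivity is unnecessary. Let $H$ be any real Hilbert space, and let $A_0,A_1$ be self-adjoint with spectra bounded below by a positive constant. For $h_0\ne h_1$ in $H$, set

$$
\Phi^i_t(f)=h_i+e^{-tA_i}(f-h_i),\qquad u^k=\Phi^1_{\tau_1^k}\circ\Phi^0_{\tau_0^k}(u^{k-1}).
$$

With $d=h_0-h_1$, define the *yield* of $n$ cycles and its periodic value per cycle by

$$
Y_n=\sum_{k=1}^n\big\langle d,\Phi^0_{\tau_0^k}(u^{k-1})-u^{k-1}\big\rangle,\qquad
Y_{\rm per}=2\Big\langle d,\Big[\coth\frac{\bar\tau_0A_0}{2}+\coth\frac{\bar\tau_1A_1}{2}\Big]^{-1}d\Big\rangle. \tag{2.3}
$$

Let $\phi(s)=\min(s^2,|s|)$.

**Theorem 2.3.** *Given $\bar\tau_0,\bar\tau_1>0$, there are $a_0,a_1\in\mathbb R$, $c>0$, and $m_*\in H$ such that, for every $u^0$, $\omega$, and $n$,*

$$
Y_n\le nY_{\rm per}+\tfrac12\|u^0-m_*\|^2+\sum_{k\le n}\sum_{i=0}^1\big[a_i(\tau_i^k-\bar\tau_i)-c\,\phi(\tau_i^k-\bar\tau_i)\big].
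$$

*For the periodic sequence, $Y_n=nY_{\rm per}+O(1)$.*

*Proof.* Let $\Theta_i(t)=\tanh(tA_i/2)$, which is bounded, positive, and invertible. The relation $g=\Phi_t^i(f)$ is equivalent to

$$
g-f=2\Theta_i(t)(h_i-\mu),\qquad\mu=\tfrac12(f+g). \tag{2.4}
$$

Write $\Theta_i=\Theta_i(\bar\tau_i)$. Define $m$ and $j$ by

$$
j=2\Theta_0(h_0-m)=2\Theta_1(m-h_1).
$$

Then $d=\frac12(\Theta_0^{-1}+\Theta_1^{-1})j$. It follows that $\langle d,j\rangle=Y_{\rm per}$, that $j\ne0$, and that $m\ne h_0,h_1$. By (2.4), the periodic sequence has an orbit alternating between $m-j/2$ and $m+j/2$. Every other orbit approaches it geometrically, which proves the last assertion.

Let $\Psi(f)=\frac12\|f\|^2-2\langle m,f\rangle$ and $E_i(t)=2\langle h_i-m,\Theta_i(t)(h_i-m)\rangle$. Pairing (2.4) with $(h_i-m)+(\mu-m)$ gives

$$
\langle h_i,g-f\rangle+\Psi(g)-\Psi(f)=E_i(t)-2\langle\mu-m,\Theta_i(t)(\mu-m)\rangle\le E_i(t).
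$$

Sum this over the $2n$ phases. The first terms add up to $Y_n+\langle h_1,u^n-u^0\rangle$. With $m_*=2m-h_1$, we obtain

$$
Y_n+\tfrac12\|u^n-m_*\|^2-\tfrac12\|u^0-m_*\|^2\le\sum_{k,i}E_i(\tau_i^k).
$$

Now $E_0(\bar\tau_0)+E_1(\bar\tau_1)=\langle d,j\rangle=Y_{\rm per}$. By the spectral theorem, $E_i$ is smooth on $(0,\infty)$ with $E_i''<0$. It therefore lies below its tangent line at $\bar\tau_i$ by at least $c\,\phi(t-\bar\tau_i)$. Take $a_i=E_i'(\bar\tau_i)$. ∎

### 2.4. The lemmas

The first lemma is the Schur test, in a form that does not require a kernel.

**Lemma 2.4.** *Let $M$ be bounded, self-adjoint, and positivity preserving, and let $f\in H$ be positive a.e. For bounded $\psi$,*

$$
\langle f\psi,M(f\psi)\rangle\le\int\psi^2f\,Mf\,dm.
$$

*In particular, if $W$ is a weight and $Mf\le Wf$, then $M\preceq W$.*

*Proof.* Suppose $\psi$ takes the value $\psi_a$ on the set $E_a$ of a finite partition. The numbers $\mu_{ab}=\langle f1_{E_a},M(f1_{E_b})\rangle$ are symmetric and nonnegative. Hence $\sum\mu_{ab}\psi_a\psi_b\le\sum\mu_{ab}\psi_a^2$, which is the claim. Bounded $\psi$ follow by uniform approximation. The last assertion holds because the functions $f\psi$ are dense in $H$. ∎

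**Lemma 2.5.** *Let $M_1,\dots,M_N$ be as in Lemma 2.4, and let $z>r(M_N\cdots M_1)$. There are weights $W_j$ with $M_j\preceq W_j$ and $\prod_jW_j\le z$.*

*Proof.* The spectral radius is upper semicontinuous, so for some $\eta>0$ the product $\Pi=(M_N+\eta)\cdots(M_1+\eta)$ has $r(\Pi)<z$. Choose $\varphi\in H$ positive a.e., and let $f_0=\sum_{l\ge0}z^{-l}\Pi^l\varphi$. Then $f_0>0$ and $\Pi f_0\le zf_0$.

Put $f_j=(M_j+\eta)f_{j-1}$ and $W_j=f_j/f_{j-1}$. We have $W_j\ge\eta$ and $\prod_jW_j=\Pi f_0/f_0\le z$. Thus $W_j\le z\eta^{1-N}$, so $W_j$ is a weight. Since $M_jf_{j-1}\le W_jf_{j-1}$, Lemma 2.4 applies. ∎

**Lemma 2.6.** *Let $0\preceq X_k\preceq W_k$ be bounded self-adjoint operators. If the $X_k$ commute with one another and the $W_k$ commute with one another, then*

$$
(X_1\cdots X_n)^{1/n}\preceq(W_1\cdots W_n)^{1/n}.
$$

*Proof.* By adding $\eta>0$ to every operator and letting $\eta\to0$, we may assume they are invertible. For $0\le\theta\le1$, the mean

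$$
X\#_\theta X'=X^{1/2}(X^{-1/2}X'X^{-1/2})^\theta X^{1/2}
$$

is increasing in each argument [10]. For commuting arguments it equals $X^{1-\theta}X'^{\,\theta}$. The lemma follows by induction, taking $\theta=1/k$ at step $k$. ∎

The last lemma measures the cost of using a wrong dwell time.

**Lemma 2.7.** *Let $A$ be self-adjoint and bounded below, with $e^{-tA}$ positivity improving. Let $\tau>0$, $f>0$, and $g=e^{-\tau A}f$, with $\langle f,g\rangle=1$ and $d\pi=fg\,dm$. There are $a\in\mathbb R$ and a measurable function $\Delta\ge0$ such that, for every $t>0$ and every weight $W\succeq e^{-tA}$,*

$$
\int\log W\,d\pi\ge\int\log(g/f)\,d\pi-a(t-\tau)+\Delta(t).
$$

*If $f$ is not an eigenfunction of $A$, then $\Delta(t)>0$ for $t\ne\tau$.*

*Proof.* The integrals are finite, since $fg|\log(g/f)|\le f^2+g^2$. By Lemma 2.4, the map $U\psi=e^{-\tau A/2}(f\psi)$ extends to a contraction from $L^2(\pi)$ to $H$. Let $p=U1$, a unit vector in the domain of $A$. For $\lambda>0$, define

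$$
x=Wf/g,\qquad\psi=(x+\lambda)^{-1},\qquad\xi=e^{-(t-\tau)A},\qquad y_\lambda=(\xi+\lambda)^{-1}p.
$$

The hypothesis on $W$ gives

$$
\int x\psi^2\,d\pi=\langle f\psi,Wf\psi\rangle\ge\|\xi^{1/2}U\psi\|^2\ge2\langle\xi y_\lambda,U\psi\rangle-\langle y_\lambda,\xi y_\lambda\rangle.
$$

We also have $\psi=2\psi-(x+\lambda)\psi^2$, $\int\psi\,d\pi=\langle p,U\psi\rangle$, and $p-\xi y_\lambda=\lambda y_\lambda$. Therefore

$$
\begin{aligned}
\int\frac{d\pi}{x+\lambda}
&\le2\lambda\langle U^*y_\lambda,\psi\rangle_\pi-\lambda\|\psi\|_\pi^2+\langle y_\lambda,\xi y_\lambda\rangle\\
&\le\langle p,(\xi+\lambda)^{-1}p\rangle-\lambda\big(\|y_\lambda\|^2-\|U^*y_\lambda\|_\pi^2\big).
\end{aligned}
$$

Subtract both sides from $(1+\lambda)^{-1}$ and integrate in $\lambda$, using $\log s=\int_0^\infty[(1+\lambda)^{-1}-(s+\lambda)^{-1}]\,d\lambda$. This gives the inequality, with

$$
a=\langle p,Ap\rangle,\qquad\Delta(t)=\int_0^\infty\lambda\big(\|y_\lambda\|^2-\|U^*y_\lambda\|_\pi^2\big)\,d\lambda.
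$$

If $\Delta(t)=0$, then $UU^*y_\lambda=y_\lambda$ for some $\lambda$, so $U^*y_\lambda$ is fixed by $U^*U$. The self-adjoint contraction $U^*U\psi=g^{-1}e^{-\tau A}(f\psi)$ is positivity improving and fixes $1$. Its only fixed points are therefore the constants [19, Theorem XIII.43].

Hence $y_\lambda$ is a multiple of $p$, and $p$ is an eigenvector of $\xi$. If $t\ne\tau$, then $\xi$ is an injective function of $A$. So $p$, and with it $f$, is an eigenfunction of $A$. ∎

## 3. PDEs with switching boundary conditions

We first treat one gate in an arbitrary domain, and then many small gates.

### 3.1. One gate

Let $D$ be a bounded connected Lipschitz domain in any dimension. Let $\Gamma_a$ and $\Gamma_g$ be disjoint compact subsets of $\partial D$ of positive surface measure. Let $\mathcal E(f,g)=\int_D\mathsf a\nabla f\cdot\nabla g$, where the matrix $\mathsf a(x)$ is symmetric, bounded, measurable, and uniformly elliptic.

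We consider $\partial_tu=\nabla\cdot(\mathsf a\nabla u)$ with $u=0$ on $\Gamma_a$. In state $0$ the gate is open, and $u=1$ on $\Gamma_g$. In state $1$ it is closed and reflecting. The rest of $\partial D$ always reflects. We assume $0\le u^0\le1$, and the maximum principle preserves these bounds.

To put this in the setting of Section 2, let

$$
V_1=\{f\in H^1(D):f=0\text{ on }\Gamma_a\},\qquad V_0=\{f\in V_1:f=0\text{ on }\Gamma_g\}.
$$

Let $A_i$ be the operator of the form $\mathcal E$ on $V_i$. Let $h$ minimize $\mathcal E(f,f)$ among $f\in V_1$ with $f=1$ on $\Gamma_g$, and put $\mathcal C=\mathcal E(h,h)$. The two flows are those of Section 2.3, with $h_0=h$ and $h_1=0$.

The *uptake* is the amount absorbed by $\Gamma_a$ up to time $t$. In weak form it is

$$
Q(t)=-\langle\theta,u(t)-u^0\rangle-\int_0^t\mathcal E(\theta,u)\,ds,
$$

where $\theta\in H^1(D)$ equals $1$ on $\Gamma_a$ and $0$ on $\Gamma_g$. The choice of $\theta$ is immaterial, since two choices differ by an element of $V_0$.

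**Theorem 3.1.** *Let $Y_{\rm per}$ be given by (2.3) with $d=h$, and put*

$$
F_{\rm per}=\frac{\mathcal C\bar\tau_0+Y_{\rm per}}{\bar\tau_0+\bar\tau_1}.
$$

*There is $c>0$ such that every sequence with mean dwell times $\bar\tau_0,\bar\tau_1$ satisfies*

$$
\limsup_{t\to\infty}\frac{Q(t)}t\le F_{\rm per}-c\liminf_{n\to\infty}\frac1n\sum_{k\le n}\sum_{i=0}^1\phi(\tau_i^k-\bar\tau_i).
$$

*For the periodic sequence, $Q(t)/t\to F_{\rm per}$. Moreover, both parts of Theorem 2.2 apply to $A_0,A_1$.*

*Proof.* Take $\theta=1-h$. While the gate is open, $u-h\in V_0$, so $\mathcal E(h,u)=\mathcal C$. While it is closed, $\mathcal E(h,u)=-\frac d{dt}\langle h,u\rangle$, because $h\in V_1$. It follows that

$$
Q(t_n)=\mathcal C\sum_{k\le n}\tau_0^k+Y_n-\langle1,u^n-u^0\rangle. \tag{3.1}
$$

For $t_n\le t\le t_{n+1}$, the same identities give $Q(t)-Q(t_n)=O(1+\tau_0^{n+1})=o(n)$. The claims about $Q$ now follow from Theorem 2.3.

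The two semigroups are compact and positivity improving [18, Chapter 4]. Suppose $f$ were a common positive eigenfunction. Since $f\in V_0$, we would have $\mathcal E(f,h)=0$. Since $h\in V_1$, we would also have $\mathcal E(f,h)=\langle A_1f,h\rangle>0$, a contradiction. ∎

### 3.2. Many small gates

Let $P\subset\mathbb R^3$ be a smooth bounded domain. Let $K\subset\overline{B_1}$ be the closure of a nonempty smooth open set, with $\mathbb R^3\setminus K$ connected. The terminals are $K_i=x_i+\varepsilon K$ for $i=1,\dots,N$, and $P_\varepsilon=P\setminus\bigcup_iK_i$.

Terminal $i$ has a signal $J_i:\mathbb R\to\{0,1\}$ with locally finitely many jumps. Fix $b\ge0$ and $u^0\in C_c^\infty(P)$. We study

$$
\begin{aligned}
&\partial_tu_\varepsilon=\Delta u_\varepsilon\ \text{ in }P_\varepsilon,\qquad u_\varepsilon=0\ \text{ on }\partial P,\qquad u_\varepsilon(0)=u^0,\\
&u_\varepsilon=0\ \text{ on }\partial K_i\ \text{ if }J_i(t/\varepsilon^2)=0,\qquad
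\partial_nu_\varepsilon=b/\varepsilon\ \text{ on }\partial K_i\ \text{ if }J_i(t/\varepsilon^2)=1.
\end{aligned}
$$

Here $n$ is the outward normal of $P_\varepsilon$. The unit $\varepsilon^2$ is the diffusion time across a terminal.

Given a signal $J$ and $R\ge2$, consider the heat equation in $D_R=B_R\setminus K$ for all times $s\in\mathbb R$. Let $\chi$ and $\beta$ be its bounded solutions with

$$
\begin{aligned}
&\chi=1,\quad\beta=0&&\text{on }\partial B_R,\\
&\chi=0,\quad\beta=0&&\text{on }\partial K\text{ if }J(s)=0,\\
&\partial_n\chi=0,\quad\partial_n\beta=b&&\text{on }\partial K\text{ if }J(s)=1.
\end{aligned}
$$

Both flows contract exponentially in $L^2(D_R)$. These solutions therefore exist and are unique: they are the pullback limits, as in [14], of the solutions started from $1$ and $0$. Define the fluxes

$$
p(s)=\int_{\partial B_R}\partial_r\chi,\qquad q(s)=-\int_{\partial B_R}\partial_r\beta.
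$$

**Lemma 3.2.** *There is $C=C(K,b)$ such that $0\le\chi\le1$, $0\le\beta\le C$, and*

$$
0\le\partial_r\chi\le CR^{-2},\qquad0\le-\partial_r\beta\le CR^{-2}\quad\text{on }\partial B_R.
$$

*For every time interval $I$, we have $\int_I\|\nabla\chi\|^2ds\le C(R^3+|I|)$.*

*If $J$ is stationary and ergodic, then $\kappa_R=\mathbb Ep(0)$ and $\sigma_R=\mathbb Eq(0)$ are nonincreasing in $R$. They thus have limits $\kappa,\sigma\ge0$.*

*Proof.* Let $\zeta$ be harmonic in $D_R$, equal to $1$ on $\partial K$ and to $0$ on $\partial B_R$. Comparison with the case $K=\overline{B_1}$ gives $|\partial_r\zeta|\le2R^{-2}$ on $\partial B_R$ and $\|\nabla\zeta\|^2\le8\pi$. Comparison with the exterior equilibrium potential, together with Hopf's lemma, gives $\partial_n\zeta\ge c_K>0$ on $\partial K$, uniformly in $R$.

The maximum principle, applied in either state, now yields

$$
1-\zeta\le\chi\le1,\qquad0\le\beta\le(b/c_K)\zeta.
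$$

This proves the pointwise bounds. Testing the equation for $\chi$ with $\chi-1+\zeta$ gives

$$
\frac d{ds}\|\chi-1+\zeta\|^2+\|\nabla\chi\|^2\le\|\nabla\zeta\|^2,
$$

which proves the integral bound.

For the last assertion, note that the mass in $D_R$ stays bounded. So $\kappa_R$ is the long-run rate at which $\chi$ is absorbed on $\partial K$. Similarly, $\sigma_R$ is $b|\partial K|\,\mathbb P(J(0)=1)$ minus the long-run rate at which $\beta$ is absorbed. By the maximum principle, increasing $R$ decreases $\chi$ and increases $\beta$. Both vanish on $\partial K$ while it absorbs, so their absorption rates change in the same directions. ∎

### 3.3. The solution follows an effective equation

Fix a smooth probability density $\eta$ supported in $B_1$, and put $\eta_i(x)=\delta^{-3}\eta((x-x_i)/\delta)$. Let $p_i,q_i$ be the fluxes for the signal $J_i$, evaluated at $s=t/\varepsilon^2$. Define

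$$
\rho_\varepsilon=\varepsilon\sum_i\eta_i,\qquad p_\varepsilon=\varepsilon\sum_ip_i\eta_i,\qquad q_\varepsilon=\varepsilon\sum_iq_i\eta_i,\qquad
I_\varepsilon(\delta)=\varepsilon^2\!\!\sum_{\substack{i\ne j\\|x_i-x_j|\le2\delta}}\!\!\frac1{|x_i-x_j|}.
$$

Let $v$ solve

$$
\partial_tv=\Delta v-p_\varepsilon v+q_\varepsilon\ \text{ in }P,\qquad v=0\ \text{ on }\partial P,\qquad v(0)=u^0.
$$

**Theorem 3.3.** *Suppose that $\delta\ge\varepsilon R$, that the balls $B^i=B(x_i,\varepsilon R)$ are disjoint, that $B(x_i,\delta)\subset P$, and that $\rho_\varepsilon\le M$. Then, for all signals $J_1,\dots,J_N$,*

$$
\sup_{t\ge0}\|u_\varepsilon(t)-v(t)\|_{L^2(P_\varepsilon)}\le C\big(R^{-1/2}+I_\varepsilon(\delta)^{1/2}+R\varepsilon^{2/3}\big),
$$

*where $C$ depends only on $P,K,b,u^0,\eta$, and $M$.*

*Proof.* We have $\varepsilon N\le M|P|$ and $0\le p_\varepsilon,q_\varepsilon\le C$. By the maximum principle, $v$ and $F=\partial_tv-\Delta v=q_\varepsilon-p_\varepsilon v$ are bounded by $C$. The Dirichlet heat semigroup satisfies $\|\nabla e^{t\Delta}f\|_\infty\le Ct^{-1/2}e^{-ct}\|f\|_\infty$. Applying this in Duhamel's formula for $v-u^0$ gives $|\nabla v|\le C$.

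In $B^i\setminus K_i$, let $\chi_\varepsilon$ and $\beta_\varepsilon$ be the cell solutions for $J_i$, evaluated at $(t/\varepsilon^2,(x-x_i)/\varepsilon)$. Elsewhere, set $\chi_\varepsilon=1$ and $\beta_\varepsilon=0$. Put

$$
z=u_\varepsilon-v\chi_\varepsilon-\beta_\varepsilon,\qquad\vartheta=\Big|\bigcup_iB^i\Big|\le\min(|P|,C\varepsilon^2R^3).
$$

Both $z(0)$ and $v\chi_\varepsilon+\beta_\varepsilon-v$ are bounded and supported in $\bigcup_iB^i$. Their $L^2$ norms are thus at most $C\vartheta^{1/2}\le CR\varepsilon^{2/3}$. It remains to bound $z(t)$.

The function $z(t)$ belongs to $H^1(P_\varepsilon)$, and vanishes on $\partial P$ and on the absorbing terminals. Extend it into each terminal by rescaling a fixed extension operator $H^1(B_2\setminus K)\to H^1(B_2)$ that preserves constants. With $Z=\|\nabla z\|_{L^2(P_\varepsilon)}$, the Poincaré and Sobolev inequalities give

$$
\|z\|_{L^6(P)}+\|\nabla z\|_{L^2(P)}+\|\nabla(vz)\|_{L^2(P)}\le CZ.
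$$

Between switching times, test the equations for $u_\varepsilon$ and $\beta_\varepsilon$ with $z$, the equation for $\chi_\varepsilon$ with $vz$, and the equation for $v$ with $\chi_\varepsilon z$. The release terms cancel, leaving

$$
\tfrac12\tfrac d{dt}\|z\|^2_{L^2(P_\varepsilon)}+Z^2=-(\mathcal R_1+\mathcal R_2+\mathcal R_3+\mathcal R_4),
$$

where

$$
\begin{aligned}
\mathcal R_1&=\sum_i\Big[\int_{\partial B^i}vz\,\partial_r\chi_\varepsilon-\varepsilon p_i\int\eta_ivz\Big]+\sum_i\Big[\int_{\partial B^i}z\,\partial_r\beta_\varepsilon+\varepsilon q_i\int\eta_iz\Big],\\
\mathcal R_2&=\int_{P_\varepsilon}F\chi_\varepsilon z-\int_PFz,\qquad
\mathcal R_3=-2\int_{P_\varepsilon}z\nabla v\cdot\nabla\chi_\varepsilon,\qquad
\mathcal R_4=\sum_i\int_{\partial K_i}\chi_\varepsilon z\,\partial_nv.
\end{aligned}
$$

Radial derivatives on $\partial B^i$ are taken from the inside.

We first bound $\mathcal R_1$. Let $\nu_i$ be the uniform probability measure on $\partial B^i$. By Lemma 3.2, the densities $\partial_r\chi_\varepsilon$ and $-\partial_r\beta_\varepsilon$ define positive measures dominated by $C\varepsilon\nu_i$. Their masses are $\varepsilon p_i$ and $\varepsilon q_i$. For $x\in B(x_i,\delta)$ we have the potential estimate [7, Lemma 7.16]

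$$
\Big|\psi(x)-\int\eta_i\psi\Big|\le C\int_{B(x_i,\delta)}\frac{|\nabla\psi(y)|}{|x-y|^2}\,dy.
$$

Applying it to $\psi=vz$ and $\psi=z$ gives

$$
|\mathcal R_1|\le CZ\,\Big\|\varepsilon\sum_iG_i\Big\|_{L^2},\qquad G_i(y)=1_{B(x_i,\delta)}(y)\int\frac{\nu_i(dx)}{|x-y|^2}.
$$

Now $\int_{\mathbb R^3}|x-y|^{-2}|x'-y|^{-2}dy=C|x-x'|^{-1}$. By Newton's theorem, the $\nu_i\times\nu_j$ average of $|x-x'|^{-1}$ is $(\varepsilon R)^{-1}$ if $i=j$, and $|x_i-x_j|^{-1}$ otherwise. Also $G_iG_j=0$ if $|x_i-x_j|>2\delta$. Hence

$$
|\mathcal R_1|\le C\big(R^{-1}+I_\varepsilon(\delta)\big)^{1/2}Z.
$$

The next two integrands are supported in $\bigcup_iB^i$, so Hölder's inequality gives

$$
|\mathcal R_2|\le C\vartheta^{5/6}Z,\qquad|\mathcal R_3|\le C\vartheta^{1/3}\|\nabla\chi_\varepsilon\|\,Z.
$$

For $\mathcal R_4$ we use the rescaled trace inequality on the balls $B(x_i,2\varepsilon)$, whose total volume is at most $C\varepsilon^2$:

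$$
|\mathcal R_4|\le C\sum_i\int_{B(x_i,2\varepsilon)}\big(\varepsilon^{-1}|z|+|\nabla z|\big)\le C\varepsilon^{2/3}Z.
$$

Combining these bounds, we obtain

$$
\tfrac d{dt}\|z\|^2+c\|z\|^2\le C\Big(R^{-1}+I_\varepsilon(\delta)+R^2\varepsilon^{4/3}\big(1+\|\nabla\chi_\varepsilon\|^2\big)\Big).
$$

By Lemma 3.2, $\int_t^{t+1}\|\nabla\chi_\varepsilon\|^2\le CN\varepsilon^3(R^3+\varepsilon^{-2})\le C$. Since $z$ is continuous in $L^2$ across switching times, Gronwall's inequality completes the proof. ∎

### 3.4. The homogenized equation

We now let $\varepsilon\to0$. Assume that the points $x_i$ stay in a fixed compact subset of $P$, and that:

(a) $\varepsilon\sum_i\delta_{x_i}$ converges weakly to $\rho(x)\,dx$, with $\rho$ bounded;

(b) $\varepsilon^{-1}\min_{i\ne j}|x_i-x_j|\to\infty$;

(c) $\lim_{\delta\to0}\limsup_{\varepsilon\to0}I_\varepsilon(\delta)=0$.

**Theorem 3.4.** *Suppose that each $J_i$ has the law of one stationary ergodic signal $J$. Their joint law is arbitrary and may depend on $\varepsilon$. Let $\kappa,\sigma$ be as in Lemma 3.2, and let $\bar u$ solve*

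$$
\partial_t\bar u=\Delta\bar u+\rho(\sigma-\kappa\bar u)\ \text{ in }P,\qquad\bar u=0\ \text{ on }\partial P,\qquad\bar u(0)=u^0. \tag{3.2}
$$

*Then*

$$
\lim_{\varepsilon\to0}\ \sup_{t\ge0}\ \mathbb E\|u_\varepsilon(t)-\bar u(t)\|_{L^2(P_\varepsilon)}=0.
$$

*Proof.* Fix $R$ and a small $\delta$. By (a), $\rho_\varepsilon$ converges uniformly to a mollification $\rho^\delta$ of $\rho$. Together with (b), this shows that Theorem 3.3 applies for small $\varepsilon$, with $M=\|\rho\|_\infty+1$.

The difference $w=v-\bar u$ solves $\partial_tw=\Delta w-p_\varepsilon w+\Xi_1+\Xi_2$, where

$$
\Xi_1=\varepsilon\sum_i\eta_i\big[(q_i-\sigma_R)-(p_i-\kappa_R)\bar u\big],\qquad
\Xi_2=\rho_\varepsilon(\sigma_R-\kappa_R\bar u)-\rho(\sigma-\kappa\bar u).
$$

Let $w_1(t)=\int_0^te^{(t-s)\Delta}\Xi_1(s)\,ds$. We claim that $\sup_t\mathbb E\|w_1(t)\|\to0$.

Since $\varepsilon N\le C$, it suffices to bound each terminal's contribution uniformly. The term involving $p_i$ is

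$$
\int_0^t(p_i-\kappa_R)\psi(s)\,ds,\qquad\psi(s)=e^{(t-s)\Delta}(\eta_i\bar u(s)).
$$

The function $\eta_i\bar u(s)$ is bounded in $H_0^1$ and Lipschitz in $s$ with values in $L^2$. Hence $\|\psi(s)\|\le C_\delta e^{-c(t-s)}$, and $\psi$ is $\frac12$-Hölder in $L^2$ with constant $C_\delta$. These bounds are uniform in $i$ and $t$.

Discard the times $s<t-L$, and freeze $\psi$ on intervals of length $\ell\le1\le L$. By stationarity, the expected norm of the term is at most

$$
C_\delta\Big(e^{-cL}+L\ell^{1/2}+L\,\mathbb E\Big|\frac{\varepsilon^2}{\ell}\int_0^{\ell/\varepsilon^2}p(s)\,ds-\kappa_R\Big|\Big).
$$

The process $p$ is a bounded stationary factor of $J$, so the last expectation tends to zero by the ergodic theorem. Let $\varepsilon\to0$, then $\ell\to0$, and then $L\to\infty$. The term involving $q_i$ is treated in the same way, and the claim follows.

The function $w-w_1$ has zero initial value and solves

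$$
(\partial_t-\Delta+p_\varepsilon)(w-w_1)=\Xi_2-p_\varepsilon w_1.
$$

Since $0\le p_\varepsilon\le C$, this gives

$$
\|w(t)-w_1(t)\|\le C\int_0^te^{-c(t-s)}\big(\|\Xi_2(s)\|+\|w_1(s)\|\big)\,ds.
$$

With Theorem 3.3, we conclude that

$$
\limsup_{\varepsilon\to0}\sup_t\mathbb E\|u_\varepsilon-\bar u\|
\le C\Big(R^{-1/2}+\limsup_{\varepsilon\to0}I_\varepsilon(\delta)^{1/2}+\|\rho^\delta-\rho\|_{L^2}+|\kappa_R-\kappa|+|\sigma_R-\sigma|\Big).
$$

The constant does not depend on $R$ or $\delta$. Let $R\to\infty$ and $\delta\to0$. ∎

**Remark 2.** Suppose $\varepsilon N$ converges, and the points are drawn independently of each other and of the signals, from a bounded density with compact support in $P$. Then (a) holds in probability. The probability that two points lie within $L\varepsilon$ is at most $CN^2L^3\varepsilon^3\to0$, and $\mathbb EI_\varepsilon(\delta)\le C\delta^2$. The proof therefore gives the same conclusion in probability with respect to the points. We do not treat terminals that fill a positive volume fraction.

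## 4. Examples

### 4.1. Example 1: insect respiration

In Section 3.1, let $D$ be a tracheal system, $\Gamma_a$ the absorbing tissue, and $\Gamma_g$ the spiracle.

**Proposition 4.1.** *Consider all switching sequences with mean dwell times, with a given open fraction and at most $\nu$ cycles per unit time. The long-run uptake rate is maximized by the periodic sequence with exactly $\nu$ cycles per unit time.*

*Proof.* By Theorem 3.1, it suffices to compare periodic sequences. Multiply both dwell times by $c>0$. The function $c\mapsto c\coth(cx)$ is increasing for $x>0$, and inversion reverses the operator order. So $Y_{\rm per}/c$ decreases with $c$, by (2.3), and so does $F_{\rm per}$. ∎

We can compare this optimum with the model of [14]. Suppose the dwell times are independent, identically distributed in each state, and put $P_i=\mathbb Ee^{-\tau_iA_i}$. The stationary means $f,g$ at opening and closing satisfy $g-h=P_0(f-h)$ and $f=P_1g$. The mean yield per cycle is therefore $\langle h,j\rangle$, where $j=g-f$ solves

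$$
\big[(1-P_0)^{-1}+(1-P_1)^{-1}-1\big]j=h.
$$

For exponential dwell times this reads $j+r_0A_0^{-1}j+r_1A_1^{-1}j=h$. On the unit interval, $h(x)=x$ and

$$
j(x)=\frac{\gamma^2\sinh\gamma x}{r_0\sinh\gamma+r_1\gamma\cosh\gamma}.
$$

Substituting in (3.1) recovers (1.1). By Theorem 3.1, this value is strictly less than $F_{\rm per}$.

For independent dwell times, the comparison with $F_{\rm per}$ also follows from Jensen's inequality applied to $P_i$. Theorem 3.1 shows that correlations and feedback cannot improve on the periodic value either.

### 4.2. Example 2: volume transmission

Theorem 3.4 determines the long-term statistics of the neurotransmitter concentration to leading order. At large times and small $\varepsilon$, the concentration is close to the deterministic steady state of (3.2). At this time scale of switching, the limit is the same whether the terminals fire independently or in perfect synchrony.

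Suppose $J$ has a finite positive mean number of jumps per unit time. It then has deterministic mean dwell times almost surely. Let $\kappa_{\rm per}$ and $\bar u_{\rm per}$ correspond to the periodic signal with these dwell times and a uniformly distributed phase.

**Proposition 4.2.** *For every terminal shape, $\kappa\le\kappa_{\rm per}$. If $K$ is the unit ball, then $\sigma=b(4\pi-\kappa)$. If in addition $u^0\ge0$, then $\bar u\ge\bar u_{\rm per}$ everywhere and at all times.*

*Proof.* The function $1-\chi$ solves the problem of Section 3.1 in $D_R$, with $\Gamma_g=\partial K$ and $\Gamma_a=\partial B_R$. Its uptake rate is $p$. Theorem 3.1 and the ergodic theorem show that $\kappa_R$ is at most its periodic value. Let $R\to\infty$.

For the ball, $\partial_n\zeta=(1-R^{-1})^{-1}$ is constant on $\partial K$. By uniqueness,

$$
\beta=b(1-R^{-1})(\chi-1+\zeta).
$$

Hence $q=b\big(4\pi-(1-R^{-1})p\big)$, which gives the formula for $\sigma$.

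The reaction term in (3.2) is now $\rho\big(4\pi b-\kappa(\bar u+b)\big)$. Since $\bar u\ge0$, it is nonincreasing in $\kappa$, and the comparison principle finishes the proof. ∎

For spherical terminals, release and reuptake thus balance at the level $b(4\pi/\kappa-1)$. This level is lowest for regular firing. Bursting or jitter with the same firing rate and mean release duration can only raise it.

### 4.3. Application to population growth

Consider a population on finitely many patches,

$$
\dot x=\big(L+\operatorname{diag}(g_{J_t})\big)x.
$$

Here $L$ is a symmetric irreducible dispersal matrix with nonnegative off-diagonal entries, and $g_0,g_1$ are the vectors of local growth rates in two seasons. This includes the two-patch switching model of [3].

The semigroups of $A_i=-L-\operatorname{diag}(g_i)$ are positivity improving. The two matrices share a positive eigenvector only if $g_0-g_1$ is constant across patches. Theorem 2.2 therefore gives the following.

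**Proposition 4.3.** *Suppose $g_0-g_1$ is not constant across patches. Every stationary ergodic sequence of season lengths that has finite means and is not almost surely periodic gives a strictly larger growth rate than periodic seasons of the same mean lengths.*

This settles the comparison studied asymptotically in [17], at all frequencies, for two seasons and symmetric dispersal. In particular, a population that persists under periodic seasons persists under every such random pattern. Conversely, by Theorem 2.2(a), if any schedule with given mean dwell times makes the population decay exponentially, then the periodic schedule does.
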